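\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\scr{\mathcal}
\numberwithin{equation}{section}

\begin{document}

\title[The Nagata property and asymptotic dimension]{The Nagata property does not characterize the asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every metric space $X$ with $\asdim X\le d$ has a coarsely equivalent metric with the Nagata property $N_n$ for
$$
n=\Big\lfloor\frac{3d}{4}\Big\rfloor+1 .
$$
The previously known value was $n=d$. It follows that the coarse analog of the Nagata--Ostrand characterization of dimension is false for every $n\ge4$. We also obtain compact metric spaces with the property $N_n$ whose Assouad--Nagata dimension is greater than $n$.
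\end{abstract}

\maketitle

\section{Introduction}
A metric $\rho$ on a set $X$ has the {\em Nagata property} $N_n$ if for any points $x,y_1,\dots,y_{n+2}\in X$ there are indices $a\ne b$ with
$$
\rho(y_a,y_b)\le\max\{\rho(x,y_a),\rho(x,y_b)\}.
$$
Equivalently, no point lies in $n+2$ closed balls none of which contains the center of another. The metrics with $N_0$ are the ultrametrics. A classical theorem of Nagata~\cite{Na} and Ostrand~\cite{Os1} states that a metrizable space has covering dimension at most $n$ if and only if its topology is given by a metric with the property $N_n$. Being a form of the Besicovitch covering property, $N_n$ also appears in the differentiation of measures~\cite{Pr} and in the study of nearest neighbor rules~\cite{CKP}.

The large scale counterpart of the covering dimension is Gromov's asymptotic dimension $\asdim$~\cite{Gr},~\cite{BD}. It is natural to look for a similar description of $\asdim$, with coarse equivalences in place of homeomorphisms. Special metrics on spaces of finite asymptotic dimension were constructed by Dranishnikov and Zarichnyi~\cite{DZ}. Higes and Mitra~\cite{HM}, answering a question from the collection~\cite{Pe}, proved one half of the expected theorem: a space with $\asdim X\le n$ is coarsely equivalent to a space with the property $N_n$.

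The other half would say that
$$
N_n\ \Longrightarrow\ \asdim X\le n .
$$
This holds for $n=0$, since ultrametric spaces have asymptotic dimension zero. To our knowledge the implication has remained open in general. In particular, it was not known whether the number in the theorem of Higes and Mitra can be lowered for even one space.

We show that the implication is false, and that the number can be lowered for all spaces of large dimension. Namely, if $\asdim X\le d$, then $X$ has a coarsely equivalent metric with the property
$$
N_{\lfloor 3d/4\rfloor+1}.
$$
Thus $\Z^5$ has a metric with the property $N_4$ which is coarsely equivalent to the word metric. In general, a space with the property $N_n$ can have asymptotic dimension $\lfloor(4n-1)/3\rfloor$.

The name ``Nagata dimension'' is used both for the least $n$ such that $N_n$ holds~\cite{CKP} and for the Assouad--Nagata dimension $\dim_{AN}$ of~\cite{As},~\cite{LS}. Our examples show that the second number can exceed the first by an arbitrary amount, even for compact spaces.

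We do not know whether the coefficient $3/4$ is optimal, and the implication above is not decided here for $n=1,2,3$.

\section{Preliminaries}
The original metric of a space $X$ is denoted by $\dist$. Euclidean spaces carry the maximum norm $|\cdot|$, and $x^k$ is the $k$-th coordinate of $x$. Two metrics on $X$ are {\em coarsely equivalent} if each is bounded above by a nondecreasing function of the other.

A family of subsets of $X$ is {\em $r$-disjoint} if any two of its members are at distance greater than $r$. One writes $\asdim X\le d$ if for every $r>0$ there is $D<\infty$ such that $X$ is covered by $d+1$ families, each of which is $r$-disjoint and consists of sets of diameter at most $D$. If one can take $D=Cr$ with $C$ independent of $r$, then $\dim_{AN}X\le d$. We use two standard facts~\cite{BD}: $\asdim$ is invariant under coarse equivalences, and $\asdim\Z^d=d$.

An {\em $r$-chain} is a finite sequence of points in which consecutive points are at distance at most $r$. The {\em $r$-components} of a set $A\subset X$ are the classes of points that can be joined by $r$-chains in $A$.

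\begin{definition}
A map $f:X\to\R^d$ is {\em coarsely light} if for all $r,R>0$ there is $S$ such that for every $W\subset\R^d$ with $\diam W\le R$ all $r$-components of $f^{-1}(W)$ have diameter at most $S$.
\end{definition}

Such maps were studied by Dydak and Weighill~\cite{DW}. The following is a large scale version of Hurewicz's theorem on light maps to cubes. We include a proof.

\begin{prop}\label{light}
If $\asdim X\le d$ and $d\ge1$, then there is a $1$-Lipschitz coarsely light map $f:X\to\R^d$.
\end{prop}
\begin{proof}
Define numbers $a_j$, $j\ge 1$, by $a_j=(d+1)\big(j+1+\sum_{l<j}a_l\big)$. By induction we choose $b_j\ge j$, numbers $D_j$, and $3b_j$-disjoint families $\scr U^j_0,\dots,\scr U^j_d$ of sets of diameter at most $D_j$ which together cover $X$. We take $b_j$ so large that $\lambda_j=(d+2)a_j/b_j$ satisfies
$$
\lambda_j\le2^{-j}\qquad\text{and}\qquad\lambda_j(D_l+2b_l)\le2^{-j}\ \text{ for all } l<j .
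$$
Let
$$
\varphi_j^k(x)=\max\Big\{0,\ 1-\frac1{b_j}\dist\big(x,\textstyle\bigcup\scr U^j_k\big)\Big\},\qquad
g_j^k=\frac{\varphi_j^k}{\varphi_j^0+\dots+\varphi_j^d},
$$
where $\varphi^k_j=0$ if $\scr U^j_k$ is empty. The denominator lies between $1$ and $d+1$. Hence $g_j=(g_j^0,\dots,g_j^d)$ maps $X$ to the standard simplex, and $a_jg_j$ is $\lambda_j$-Lipschitz. Fix $x_0\in X$. The formula
$$
g(x)=\sum_{j\ge1}a_j\big(g_j(x)-g_j(x_0)\big)
$$
defines a $1$-Lipschitz map to the hyperplane in $\R^{d+1}$ on which the coordinates sum to zero.

Given $r$ and $R$, take an integer $j>\max\{r,R\}$. Consider an $r$-chain whose image under $g$ has diameter at most $R$. Its first point $x$ lies in some $U\in\scr U^j_k$. Suppose that the chain leaves the open $b_j$-neighborhood of $U$, and let $y$ be its first point outside. Then $b_j\le\dist(y,U)<2b_j$. Therefore $g_j^k(y)=0$ and $\dist(x,y)\le D_j+2b_j$. Since $g_j^k(x)\ge1/(d+1)$, we obtain
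$$
|g(x)-g(y)|\ge\frac{a_j}{d+1}-\sum_{l<j}a_l-\sum_{l>j}2^{-l}\ge j>R,
$$
a contradiction. So the chain has diameter at most $D_j+2b_j$.

Deleting the zeroth coordinate is a $1$-Lipschitz linear isomorphism of the hyperplane onto $\R^d$. Its composition with $g$ is the required map.
\end{proof}

We say that a real number $z$ {\em separates} $\alpha$ and $\beta$ if
$$
\min\{\alpha,\beta\}<z\le\max\{\alpha,\beta\}.
$$
If $z$ separates $\alpha$ from both $\beta$ and $\gamma$, then it does not separate $\beta$ and $\gamma$. If a half-open interval $[z,z')$ contains $\alpha$ but not $\beta$, then one of its endpoints separates $\alpha$ and $\beta$.

\section{Multiple covers of Euclidean space}
We use two kinds of boxes in $\R^d$. The small boxes form the multiple covers of Kolmogorov~\cite{Ko} and Ostrand~\cite{Os2}, in a self-similar form. Used alone, with $d+1$ colors, they would lead to the property $N_d$. The large boxes are not needed to cover anything. Their role is to bring the centers of different balls closer to each other.

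Fix $d\ge1$ and put
$$
t=\lfloor d/2\rfloor+1,\qquad q=2t,\qquad M=6q+1 .
$$
Note that $q>d$. The numbers $1,\dots,q$ are called {\em colors}. They are grouped into $t$ {\em pairs} $\{2c-1,2c\}$, $c=1,\dots,t$. For a color $i$ and $s\in\Z$ let
$$
C_i^s=M^s\Big(\Z+\frac iq\Big),\qquad C^s=\bigcup_{i=1}^qC_i^s=\frac{M^s}{q}\,\Z .
$$
For fixed $s$ the sets $C_i^s$ are disjoint. Since $M\equiv1\pmod q$, we have $C_i^{s+1}\subset C_i^s$.

\begin{definition}
For even $s$, a {\em small box} of rank $s$ and color $i$ is a product of $d$ intervals of the form
$$
[\,z+M^{s-1},\ z+M^s-M^{s-1}),\qquad z\in C_i^s .
$$
For odd $s$, a {\em large box} of rank $s$ and colors $2c-1,2c$ is a product of $d$ intervals $[z,z')$, where $z<z'$ are consecutive points of $C^s_{2c-1}\cup C^s_{2c}$.
\end{definition}

The rank $\rk W$ and the colors are regarded as a part of the data of a box $W$. The $d$ intervals are its {\em sides}. Different boxes of the same rank and the same colors are disjoint. The large boxes with a given rank and pair of colors partition $\R^d$.

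\begin{prop}\label{boxes}
Let $W$ be a box of rank $s$.
\begin{enumerate}
\item The sides of $W$ are shorter than $M^s$. If $i$ is a color of $W$, then no point of $C_i^s$ separates two points of a side.
\item Each endpoint of a side lies in $C_i^{s-1}$ for a color $i$ of $W$. If $W$ is large, it lies in $C_i^s$.
\item Suppose that a box $W'$ meets $W$, has smaller rank, and has all the colors of $W$ among its colors. Then $W'\subset W$.
\end{enumerate}
\end{prop}
\begin{proof}
Statements (1) and (2) follow from the definition and the inclusion $C_i^s\subset C_i^{s-1}$. In (3), let $s'=\rk W'$. By (2), the endpoints of the sides of $W$ lie in the sets $C_i^{s'}$ for colors $i$ of $W'$. By (1), none of them separates two points of a side of $W'$. Hence every side of $W'$ lies in the corresponding side of $W$.
\end{proof}

The next statement is Kolmogorov's covering argument.

\begin{prop}\label{cover}
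If $s$ is even and $|x-y|\le2M^{s-1}$, then $x$ and $y$ lie in a common small box of rank $s$.
\end{prop}
\begin{proof}
Distinct points of $C^s$ are at distance at least $M^s/q>6M^{s-1}$. So for each $k$ there is at most one color $i$ such that $x^k$ is within $3M^{s-1}$ of $C_i^s$. As $q>d$, some color $i$ is excluded by no coordinate. Then $x$ and $y$ lie in one small box of that color.
\end{proof}

\begin{lemma}\label{count}
Let $W_1,\dots,W_m$ be distinct boxes containing a point $x\in\R^d$, and let $y_a\in W_a$. Suppose that
\begin{itemize}
\item[(a)] $y_b\notin W_a$ whenever $\rk W_b<\rk W_a$;
\item[(b)] if $a\ne b$, the boxes $W_a,W_b$ are small, and $s=\max\{\rk W_a,\rk W_b\}$, then no large box of rank $s+1$ contains both $y_a$ and $y_b$.
\end{itemize}
Then $m\le\lfloor3d/4\rfloor+2$.
\end{lemma}
\begin{proof}
By (a) and Proposition~\ref{boxes}(3), the list $W_1,\dots,W_m$ has the following properties.
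\begin{itemize}
\item[($\ast$)] It contains at most one small box of each color and at most one large box for each pair. A large box in the list has greater rank than every small box in the list whose color belongs to its pair.
\end{itemize}
If at most one box is small, then $m\le t+1=\lfloor d/2\rfloor+2$ and we are done. Otherwise we renumber so that $W_1$ and $W_2$ are small,
$$
\rk W_2\le\rk W_1=s,
$$
and all other small boxes in the list have rank at least $s$. Put $u=y_1$ and $v=y_2$.

The interval $I_k=[x^k-M^s,x^k+M^s]$ contains $y_a^k$ whenever $\rk W_a\le s$. Since $2M^s<M^{s+1}/q$, it contains at most one point of $C^{s+1}$. If there is such a point, we denote it by $z_k$. If $z_k\in C_i^{s+1}$, we say that the coordinate $k$ has color $i$. Let $w_c$ be the number of coordinates whose color belongs to the pair $c$. Then
\begin{equation}\label{budget}
w_1+\dots+w_t\le d .
\end{equation}
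Condition (b) for $u$ and $v$ gives the following.
\begin{itemize}
\item[($\ast\ast$)] For every pair $c$ there is a coordinate $k$ with color in this pair such that $z_k$ separates $u^k$ and $v^k$. In particular, $w_c\ge1$.
\end{itemize}

Suppose that a third small box $W_a$ has rank $s$. Then (b) applies with this $s$ to any two of the points $u,v,y_a$. One number cannot separate three numbers pairwise, so $w_c\ge2$ for all $c$. This contradicts \eqref{budget}, because $2t>d$. Thus all small boxes other than $W_1,W_2$ have rank at least $s+2$.

We say that a color $i$ {\em cuts off} $u$ if $z_k$ separates $u^k$ and $x^k$ for some coordinate $k$ of color $i$, and similarly for $v$. Let $W_a$ have rank greater than $s$. By (a) it contains neither $u$ nor $v$. By Proposition~\ref{boxes}(2) the endpoints of its sides lie in $C^{s+1}$. Therefore
\begin{itemize}
\item[($\ast\ast\ast$)] if $\rk W_a>s$, then each of the points $u,v$ is cut off by a color of $W_a$.
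\end{itemize}

Let $m_c$ be the number of boxes among $W_3,\dots,W_m$ whose colors belong to the pair $c$. We claim that if $m_c\ge2$, then $m_c=2$ and each color of this pair cuts off both $u$ and $v$.

If the boxes in question are all small, this follows from ($\ast$) and ($\ast\ast\ast$). Otherwise there is one large box $W'$ among them and at least one small box $W$. Let $W$ have color $i$ and rank $\sigma\ge s+2$, and let $i'$ be the other color of the pair. By ($\ast\ast\ast$) applied to $W$, the color $i$ cuts off $u$ and $v$. By ($\ast$) we have $\rk W'>\sigma$, so $u\notin W'$. Hence for some $k$ an endpoint $z$ of the $k$-th side of $W'$ separates $u^k$ and $x^k$. Then $z=z_k$ and $z\in C_i^\sigma\cup C_{i'}^\sigma$. Since $x\in W$, the distance from $x^k$ to $C_i^\sigma$ is at least $M^{\sigma-1}>M^s$. So $z\in C_{i'}^\sigma$, and the color $i'$ cuts off $u$. The same argument applies to $v$. If there were also a small box of color $i'$ among $W_3,\dots,W_m$, then for the same reason $z$ could not have color $i'$ either. This proves the claim.

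Suppose that $m_c=2$. By the claim there is at least one coordinate of each color of the pair $c$. If there were exactly one of each, then in both of them $z_k$ would separate $x^k$ from $u^k$ and from $v^k$, contrary to ($\ast\ast$). Hence $w_c\ge3$. Since $w_c\ge1$ in any case, we obtain
\begin{equation}\label{pair}
2m_c\le w_c+1\qquad\text{for all }c .
\end{equation}

This can be improved for the pair $c_0$ that contains the color of $W_1$. That color does not cut off $u$, by Proposition~\ref{boxes}(1). So $m_{c_0}\le1$ by the claim. Suppose that $m_{c_0}=1$. The corresponding box has rank greater than $s$; for a large box this follows from ($\ast$). If $w_{c_0}=1$, then by ($\ast\ast\ast$) the only available point $z_k$ separates $x^k$ from both $u^k$ and $v^k$, again contrary to ($\ast\ast$). Thus $2m_{c_0}\le w_{c_0}$.

Together with \eqref{budget} and \eqref{pair} this gives
$$
2(m-2)=\sum_{c=1}^t2m_c\le d+t-1\le\frac{3d}2 ,
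$$
and hence $m\le\lfloor3d/4\rfloor+2$.
\end{proof}

\section{Main Result}

\begin{thm}\label{main}
Let $X$ be a metric space with $\asdim X\le d$, where $d\ge1$. Then $X$ has a coarsely equivalent metric $\rho$ with the property $N_n$ for
$$
n=\Big\lfloor\frac{3d}4\Big\rfloor+1 .
$$
\end{thm}
\begin{proof}
Let $f:X\to\R^d$ be a map from Proposition~\ref{light}. By induction on $s\ge2$ we choose increasing numbers $r_s\ge s$ and define the {\em pieces of rank $s$} to be the $r_s$-components of the sets $f^{-1}(W)$, where $W$ runs over the boxes of rank $s$. Since $f$ is coarsely light, the pieces of any given rank are uniformly bounded. So we may require that all pieces of rank less than $s$ have diameter at most $r_s/2$.

The pieces of ranks $2j$ and $2j+1$ are said to have {\em level} $j$. For $x\ne y$ let $\rho(x,y)\ge1$ be the least level of a piece that contains both points, and let $\rho(x,x)=0$. By Proposition~\ref{cover},
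\begin{equation}\label{close}
\dist(x,y)\le r_{2j}\ \text{ and }\ |f(x)-f(y)|\le2M^{2j-1}\quad\Longrightarrow\quad\rho(x,y)\le j .
\end{equation}
Since $f$ is $1$-Lipschitz, $\dist(x,y)\le j$ implies $\rho(x,y)\le j$. In particular, $\rho$ is finite. Conversely, $\rho(x,y)\le j$ implies
$$
\dist(x,y)\le r_{2j+2}/2\qquad\text{and}\qquad|f(x)-f(y)|\le M^{2j+1}.
$$
Now let $x,y,z$ be distinct and let $j=\max\{\rho(x,y),\rho(y,z)\}$. The last two inequalities and \eqref{close} give
$$
\rho(x,z)\le j+1\le\rho(x,y)+\rho(y,z).
$$
Thus $\rho$ is a metric, and it is coarsely equivalent to $\dist$.

Suppose that points $x,y_1,\dots,y_m$, $m\ge2$, satisfy
\begin{equation}\label{bad}
\rho(y_a,y_b)>\max\{\rho(x,y_a),\rho(x,y_b)\}\qquad\text{for all }a\ne b .
\end{equation}
Then no $y_a$ equals $x$. Choose a piece $V_a$ of level $\rho(x,y_a)$ that contains $x$ and $y_a$, and let $W_a$ be the box that defines it. We check the hypotheses of Lemma~\ref{count} for these boxes and the points $f(x)$, $f(y_a)$.

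If $W_a=W_b$ with $a\ne b$, then $V_a$ and $V_b$ are components of the same set with the common point $x$. So $V_a=V_b$, which contradicts \eqref{bad}. Hence the boxes are distinct.

Let $\rk W_b<\rk W_a=s$. Then $\dist(x,y_b)\le r_s$. If $f(y_b)\in W_a$, then $y_b\in V_a$, and so $\rho(y_a,y_b)\le\rho(x,y_a)$. This contradicts \eqref{bad} and proves (a).

Let $W_a$ and $W_b$ be small, and let $2j$ be the greater of their ranks. Then the right-hand side of \eqref{bad} equals $j$, and $\dist(y_a,y_b)\le r_{2j+1}$. If a large box of rank $2j+1$ contained $f(y_a)$ and $f(y_b)$, then $y_a$ and $y_b$ would lie in one piece of level $j$. This contradicts \eqref{bad} and proves (b).

By Lemma~\ref{count}, $m\le\lfloor3d/4\rfloor+2=n+1$. Therefore $\rho$ has the property $N_n$.
\end{proof}

\begin{cor}\label{example}
For every $n\ge1$ there is a metric space $X$ with the property $N_n$ and
$$
\asdim X=\Big\lfloor\frac{4n-1}3\Big\rfloor .
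$$
This number is greater than $n$ for all $n\ge4$.
\end{cor}
\begin{proof}
For $d=\lfloor(4n-1)/3\rfloor$ we have $3d/4<n$, and hence $\lfloor3d/4\rfloor+1\le n$. Take $X=(\Z^d,\rho)$ with $\rho$ from Theorem~\ref{main}.
\end{proof}

These spaces have bounded geometry. So the implication from the Introduction cannot be rescued by assuming properness or bounded geometry.

\subsection{Small scales}
The example can be made compact if the asymptotic dimension is replaced by the Assouad--Nagata dimension.

\begin{cor}
For every $n\ge1$ there is a countable compact metric space $K$ with the property $N_n$ and
$$
\dim_{AN}K\ge\Big\lfloor\frac{4n-1}3\Big\rfloor .
$$
\end{cor}
\begin{proof}
Let $(\Z^d,\rho)$ be as in Corollary~\ref{example}. For $l\ge1$ let $F_l$ be the cube $\{-l,\dots,l\}^d$ with the metric $\rho$ rescaled to have diameter $2^{-l}$. Let $K$ be the disjoint union of all $F_l$ and one more point $\infty$. The distance from a point of $F_l$ to $\infty$, or to a point of $F_{l'}$ with $l'>l$, is defined to be $2^{-l}$.

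Any three points which do not lie in a single $F_l$ satisfy the ultrametric inequality. So $K$ is a metric space, and it is compact. For the same reason, a configuration violating $N_n$ would lie in a single $F_l$. Hence $K$ has the property $N_n$.

Suppose that $\dim_{AN}K\le d-1$ with a constant $C$, and fix $r>0$. After rescaling, each cube $\{-l,\dots,l\}^d$ has a coloring in $d$ colors such that all monochromatic $r$-chains have diameter at most $Cr$, both taken with respect to $\rho$. A diagonal argument gives such a coloring of $\Z^d$. Then $\asdim(\Z^d,\rho)\le d-1$, a contradiction.
\end{proof}

By the Nagata--Ostrand theorem, no metric that defines the topology of $\R^d$ has the property $N_{d-1}$. The definition of $N_n$ makes sense for any symmetric distance function. Using the boxes of all integer ranks, we see that the theorem fails if the triangle inequality holds only up to a constant factor.

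\begin{thm}
For every $d\ge1$ there is a symmetric function $\delta$ on $\R^d\times\R^d$ with the property $N_{\lfloor3d/4\rfloor+1}$ such that
$$
M^{-1}|x-y|\le\delta(x,y)\le M^3|x-y| .
$$
\end{thm}
\begin{proof}
Put $\delta(x,x)=0$. For $x\ne y$ put $\delta(x,y)=M^{2j}$, where $j\in\Z$ is the least number such that $x$ and $y$ lie in a common box of rank $2j$ or $2j+1$. Then $|x-y|<M^{2j+1}$. Proposition~\ref{cover} with $s=2j-2$ shows that $|x-y|>2M^{2j-3}$. This proves the inequalities.

Let $x,y_1,\dots,y_m$, $m\ge 2$, satisfy \eqref{bad} with $\delta$ in place of $\rho$. Choose a box $W_a$ containing $x$ and $y_a$ that realizes $\delta(x,y_a)$. By \eqref{bad} these boxes are distinct and satisfy conditions (a) and (b) of Lemma~\ref{count}. Hence $m\le\lfloor3d/4\rfloor+2$.
\end{proof}

\begin{thebibliography}{CKP}

\bibitem[As]{As} P.~Assouad, {\em Sur la distance de Nagata}, C. R. Acad. Sci. Paris S\'er. I Math. 294 (1982), 31--34.

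\bibitem[BD]{BD} G.~Bell, A.~Dranishnikov, {\em Asymptotic dimension}, Topology Appl. 155 (2008), 1265--1296.

\bibitem[CKP]{CKP} B.~Collins, S.~Kumari, V.~Pestov, {\em Universal consistency of the $k$-NN rule in metric spaces and Nagata dimension}, ESAIM Probab. Stat. 24 (2020), 914--934.

\bibitem[DZ]{DZ} A.~Dranishnikov, M.~Zarichnyi, {\em Universal spaces for asymptotic dimension}, Topology Appl. 140 (2004), 203--225.

\bibitem[DW]{DW} J.~Dydak, T.~Weighill, {\em Monotone-light factorizations in coarse geometry}, Topology Appl. 239 (2018).

\bibitem[Gr]{Gr} M.~Gromov, {\em Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem[HM]{HM} J.~Higes, A.~Mitra, note on the Nagata property and asymptotic dimension, arXiv preprint, 2008.

\bibitem[Ko]{Ko} A.~N.~Kolmogorov, {\em On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Dokl. Akad. Nauk SSSR 114 (1957), 953--956.

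\bibitem[LS]{LS} U.~Lang, T.~Schlichenmaier, {\em Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005, no.~58, 3625--3655.

\bibitem[Na]{Na} J.~Nagata, {\em On a special metric and dimension}, Fund. Math. 55 (1964), 181--194.

\bibitem[Os1]{Os1} P.~A.~Ostrand, {\em A conjecture of J.~Nagata on dimension and metrization}, Bull. Amer. Math. Soc. 71 (1965), 623--625.

\bibitem[Os2]{Os2} P.~A.~Ostrand, {\em Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem[Pe]{Pe} E.~Pearl (ed.), {\em Open problems in topology II}, Elsevier, 2007.

\bibitem[Pr]{Pr} D.~Preiss, {\em Dimension of metrics and differentiation of measures}, General topology and its relations to modern analysis and algebra V (Prague, 1981), Heldermann, 1983, 565--568.

\end{thebibliography}

\end{document}
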